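# Continuous one-counter automata: logarithmic depth with arbitrary guards, and the cost of parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blondin, Leys, Mazowiecki, Offtermatt and Pérez proved that reachability in guarded continuous one-counter automata is in P. We show that it is in AC¹, and that the whole reachability relation can be computed in AC¹. With unary integer updates and binary guards, the problem is NL-complete. For automata of size $N$ with $k$ parameters we give an algorithm running in time $N^{O(k\log N)}$. Under the Exponential Time Hypothesis, this exponent is optimal up to an absolute constant for every $k\ge3$.

## 1. Previous and new results

An *interval* is a possibly empty interval of $\mathbb Q$ with endpoints in $\mathbb Q\cup\{\pm\infty\}$. For $z\in\mathbb Q$, let $D(z)$ be $(0,z]$, $\{0\}$ or $[z,0)$, according as $z$ is positive, zero or negative.

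A *guarded continuous one-counter automaton* (guarded COCA) has a finite set $Q$ of states, a finite set $T\subseteq Q\times\mathbb Q\times Q$ of transitions, and an interval $\tau(q)$, the *guard*, for each state $q$. A *run* is a sequence $q_0(x_0),\dots,q_\ell(x_\ell)$ such that $x_i\in\tau(q_i)$ for all $i$, and each step uses a transition $(q_{i-1},z_i,q_i)$ with $x_i-x_{i-1}\in D(z_i)$. The *reachability problem* asks whether there is a run from $p(a)$ to $q(b)$. Numbers are in binary unless stated otherwise. This is the model of [1], except that we also allow rational updates.

In a *parametric* COCA, updates and guard endpoints may be parameters. A valuation of the parameters is *good* if it yields a run from $p(a)$ to $q(b)$. The problem is to decide whether a good rational valuation exists, or whether a good integer valuation exists.

### Previous results

- The main theorem of [1] places reachability in NC² when all states have the same guard, and in P for guarded COCA. It shows that the parametric problem is NP-hard and in $\Sigma_2^{\mathrm P}$. The paper asks whether its first two bounds are optimal.
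- The journal version [2] improves the parametric bound to NP-completeness.
- Ajdarów, Balasubramanian and Orlikowski [3] improve NC² to AC¹ for a single global guard, and extend this to zero tests. For a single global guard and unary integer encoding they obtain NL-completeness.

To my knowledge, P has remained the best bound for guarded COCA, and NP the best bound for any fixed positive number of parameters.

### New results

For intervals $I,J,K$, define the *zone*
$$Z(I,J,K)=\{(x,y): x\in I,\ y\in J,\ y-x\in K\}.$$
Circuit classes are logspace-uniform, so NL ⊆ AC¹ ⊆ NC² ⊆ P.

**Theorem 1.** Reachability for guarded COCA is in AC¹. Moreover, for all states $p,q$, the relation $\{(x,y):p(x)\to^*q(y)\}$ is a union of polynomially many zones, which can be computed in AC¹.

Thus the best bound known for one global guard holds for arbitrary guards. In particular, the problem is not P-complete unless AC¹ = P.

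**Theorem 2.** If the updates are integers in unary, reachability for guarded COCA is NL-complete, even when the guard endpoints, $a$ and $b$ are rationals in binary.

**Theorem 3.** Consider parametric instances of size $N$ with $k\ge1$ parameters.

1. The set of good valuations can be computed, as a union of convex polyhedra, in time $N^{O(k\log N)}$. Both the rational and the integer problem are decidable in this time.
2. There is $\varepsilon>0$ such that, for every fixed $k\ge3$, infinitely many instances need at least $N^{\varepsilon k\log N}$ convex sets in such a union.
3. Under the Exponential Time Hypothesis (ETH), there is $\varepsilon>0$ such that, for every fixed $k\ge3$, neither problem is decidable in time $O(N^{\varepsilon k\log N})$.

ETH [12] states that, for some $\delta>0$, 3-SAT on $n$ variables has no $O(2^{\delta n})$-time algorithm. So under ETH, reachability with a fixed number $k\ge3$ of parameters is neither in P nor NP-hard.

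### Method and credit

We cut a run into rising and falling phases. Within a phase, only one bound on each update matters, and consecutive phases can be joined without matching their counter values. The resulting one-sided relations stay small under repeated squaring.

Zones and the regions used below come from timed automata; see [4] for the one-clock case. Pumping a cycle that contains a positive update is used in [1, 3]. Shakiba, Sinclair-Banks and Zetzsche [5] use repeated squaring to put discrete one-counter coverability in AC¹. Lemma 6 is a relative of the linear bound on battery consumption profiles due to Baum, Sauer, Wagner and Zündorf [6]. Running a parallel algorithm on symbolic parameters is an idea of Megiddo [7]. Theorem 3 parallels the $n^{\Theta(\log n)}$ bounds of Gusfield and Carstensen on the number of breakpoints of parametric shortest paths [8], where the lower bound is also recursive.

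## 2. Intervals, zones and circuits

Sums and differences of sets are taken elementwise. We use Helly's property: finitely many pairwise intersecting intervals have a common point.

**Lemma 4.** Let $J_0,\dots,J_\ell$ and $D_1,\dots,D_\ell$ be nonempty intervals. Put $D_{i,j}=D_{i+1}+\dots+D_j$, with $D_{j,j}=\{0\}$. If $J_j-J_i$ meets $D_{i,j}$ for all $i<j$, then there are $x_i\in J_i$ with $x_i-x_{i-1}\in D_i$ for all $i\geq1$.

*Proof.* Let $Y_j=\bigcap_{i\le j}(J_i+D_{i,j})$. For $i<i'\le j$, the interval $J_i+D_{i,i'}$ meets $J_{i'}$. Adding $D_{i',j}$ shows that the intervals defining $Y_j$ intersect pairwise. Hence $Y_j\neq\emptyset$.

Choose $x_\ell\in Y_\ell$ and work backwards. If $x_{j+1}\in Y_{j+1}$, then $x_{j+1}-D_{j+1}$ meets each interval defining $Y_j$. By Helly's property it contains some $x_j\in Y_j\subseteq J_j$. ∎

A *comparison circuit* has Boolean wires and wires carrying rationals. Its gates are:

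- NOT, and AND and OR of unbounded fan-in;
- the constant $0$, and addition, subtraction and comparison of two numbers;
- selection: given pairs $(b_i,x_i)$, output $x_i$ for the first true $b_i$, or $0$ if there is none.

An operation is *shallow* if it has logspace-uniform comparison circuits of constant depth and polynomial size. For example, the minimum of a list is shallow: compare all pairs, then select.

We represent an interval by two numbers and a few flags. Sums, intersections, emptiness tests and inclusion tests of intervals are shallow. A list of zones or intervals represents its union. Lists have predetermined lengths, and unused entries are empty.

For a relation $F\subseteq\mathbb Q^2$, let $\operatorname{dom}F$, $\operatorname{ran}F$ and $\operatorname{dif}F$ be its images under $x$, $y$ and $y-x$. We call these its *projections*. We write $F;F'$ for the composition "first $F$, then $F'$".

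**Lemma 5.** On lists of zones, the following operations are shallow: union, binary intersection, binary composition, complement, the three projections, and the emptiness test. If the union of a list is an interval or a zone, computing that single interval or zone is also shallow.

*Proof.* Union is concatenation, and two zones are intersected componentwise. The projections of $Z(I,J,K)$ are
$$I\cap(J-K),\qquad J\cap(I+K),\qquad K\cap(J-I).$$
These also decide emptiness. Put $G=J\cap I'$. Helly's property, applied to $G$, $x+K$ and $y-K'$, gives
$$Z(I,J,K);Z(I',J',K')=Z\bigl(I\cap(G-K),\ J'\cap(G+K'),\ K+K'\bigr).$$
For lists, apply these formulas to all entries, or all pairs of entries, in parallel.

To complement a list, let $P$ be the set of finite endpoints occurring in it. Form all zones whose six endpoints lie in $P\cup\{\pm\infty\}$, and keep those disjoint from every listed zone. There are polynomially many candidates. To see that the kept zones cover the complement, partition $\mathbb Q$ into the points of $P$ and the open gaps they leave. If $(x,y)$ is in no listed zone, let $I,J,K$ be the parts containing $x$, $y$ and $y-x$. Each listed interval either contains a given part or misses it, so $Z(I,J,K)$ is kept.

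If a union of intervals is an interval, its endpoints are a minimum and a maximum. Finally, a zone $F$ equals $Z(\operatorname{dom}F,\operatorname{ran}F,\operatorname{dif}F)$. ∎

Boolean operations on lists of intervals are the special case of zones $Z(I,\mathbb Q,\mathbb Q)$.

## 3. One-sided systems

A *ray* is a downward closed interval, possibly $\emptyset$ or $\mathbb Q$. Let ${\downarrow}S$ denote the downward closure of $S$.

A *one-sided system* is a finite directed multigraph with vertex set $V$. Each vertex $v$ carries a nonempty interval $R_v$, and each edge carries a ray. An edge $(v,G,w)$ allows a step from value $x\in R_v$ to value $y\in R_w$ whenever $y-x\in G$.

Let $E^j_{s,t}\subseteq R_s\times R_t$ relate the first and last values of runs from $s$ to $t$ with exactly $j$ steps. Write $E^j_{s,t}(x)=\{y:(x,y)\in E^j_{s,t}\}$. Since edge labels are rays, for $j\ge1$ we have

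$$(x,y)\in E^j_{s,t},\quad x\le x'\in R_s,\quad y\ge y'\in R_t\quad\Longrightarrow\quad (x',y')\in E^j_{s,t}.\tag{1}$$

Exponentially many paths may contribute to $E^j_{s,t}$. We show that its complement nevertheless has a short description.

Fix $s\in V$ and $h\ge1$. For $t\in V$ and $1\le j\le h$, put
$$X^{\exists}_{t,j}=\{x\in R_s:E^j_{s,t}(x)\ne\emptyset\},\qquad X^{\forall}_{t,j}=\{x\in R_s:E^j_{s,t}(x)=R_t\}.$$
Let $\mathcal X$ be the list of these $2|V|h$ sets together with $R_s$. By (1), its members are upward closed in $R_s$. They are therefore intervals, and they form a chain under inclusion. For $X\in\mathcal X$, put
$$I_X=X\setminus\bigcup\{X'\in\mathcal X:X'\subsetneq X\}.$$
The intervals $I_X$ cover $R_s$. Each of them is contained in, or disjoint from, every member of $\mathcal X$.

**Lemma 6.** For all $X\in\mathcal X$, $t\in V$ and $1\le j\le h$, the set $(I_X\times R_t)\setminus E^j_{s,t}$ is a single zone.

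*Proof.* Fix $X$ with $I_X\neq\emptyset$. We show by induction on $j=0,\dots,h$ that there are rays $A_{t,j},B_{t,j}$ with
$${\downarrow}E^j_{s,t}(x)=(x+A_{t,j})\cup B_{t,j}\qquad\text{for all }x\in I_X.\tag{2}$$
For $j=0$, take $A_{s,0}=(-\infty,0]$ and let all the other rays be empty.

Let $j\ge1$. One of the following three cases holds for all $x\in I_X$ simultaneously.

- *$E^j_{s,t}(x)$ is empty.* Take both rays empty.
- *$E^j_{s,t}(x)=R_t$.* Take $A_{t,j}=\emptyset$ and $B_{t,j}={\downarrow}R_t$.
- *$E^j_{s,t}(x)$ is a nonempty proper subset of $R_t$.* Put
$$A_{t,j}=\bigcup_{(v,G,t)}(A_{v,j-1}+G),\qquad B_{t,j}=\bigcup_{(v,G,t)}(B_{v,j-1}+G),$$
with unions over the edges into $t$. Let $Y=(x+A_{t,j})\cup B_{t,j}$. Since $S+G={\downarrow}S+G$ for every ray $G$, induction gives $E^j_{s,t}(x)=R_t\cap Y$. The ray $Y$ meets the interval $R_t$ without containing it, so ${\downarrow}(R_t\cap Y)=Y$.

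This proves (2). For $j\ge1$, property (1) gives $E^j_{s,t}(x)=R_t\cap{\downarrow}E^j_{s,t}(x)$. Hence the set in the lemma is $Z(I_X,\ R_t\setminus B_{t,j},\ \mathbb Q\setminus A_{t,j})$. ∎

**Proposition 7.** For $L\ge2$, lists of zones for all the relations $E^L_{s,t}$ can be computed by a comparison circuit of depth $O(\log L)$ and of size polynomial in $L$ and the number of vertices and edges.

*Proof.* We first describe a shallow *compression* step. Its input consists of lists for all $E^j_{s,t}$ with $1\le j\le h$. For each $s$, use Lemma 5 to compute
$$X^\exists_{t,j}=\operatorname{dom}E^j_{s,t},\qquad X^\forall_{t,j}=R_s\setminus\operatorname{dom}\bigl((R_s\times R_t)\setminus E^j_{s,t}\bigr),$$
and then the intervals $I_X$. Next compute each set $(I_X\times R_t)\setminus E^j_{s,t}$ as a single zone, which Lemmas 5 and 6 allow. This describes $(R_s\times R_t)\setminus E^j_{s,t}$ by $2|V|h+1$ zones.

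Complementing within $R_s\times R_t$ gives a new list for $E^j_{s,t}$. Its length is bounded by a fixed polynomial in $|V|h$, whatever the lengths of the input lists were.

Start with $h=1$, where $E^1_{s,t}=\bigcup_{(s,G,t)}Z(R_s,R_t,G)$. To pass from $h$ to $2h$, compute
$$E^j_{s,t}=\bigcup_{v\in V}E^h_{s,v};E^{j-h}_{v,t}\qquad(h<j\le2h)$$
and compress. There are $\lceil\log_2L\rceil$ rounds. Each has constant depth, and compression bounds all their sizes by one polynomial. ∎

## 4. Decomposing the runs of a guarded COCA

Fix a guarded COCA. Add the transition $(q,0,q)$ at every state, which does not change reachability.

Let $C$ be a finite set of rationals containing all finite guard endpoints. The *regions* are the singletons $\{c\}$ with $c\in C$ and the maximal intervals of $\mathbb Q\setminus C$, which are open. Regions are linearly ordered, and every guard is a union of regions.

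A *place* is a pair $v=(q,R)$, where $R\subseteq\tau(q)$ is a region. Write $R_v=R$, and let $V$ be the set of places. We may assume $V\neq\emptyset$. For places $s=(p,R)$ and $t=(q,R')$, let
$$\mathrm{Reach}_{s,t}=\{(x,y)\in R\times R':p(x)\to^*q(y)\}.$$

### 4.1 Rising runs

Define a one-sided system $\mathcal U$ on $V$ with two kinds of edges.

- **Ordinary edges.** For each transition $(p,z,q)$ and all places $(p,R),(q,R')$ with $R\le R'$, add an edge from $(p,R)$ to $(q,R')$ labelled ${\downarrow}D(z)$. Omit it if $R=R'$ is a singleton and $z\ne0$.
- **Pump loops.** Suppose $v$ lies on a closed walk of ordinary edges, one of which comes from a positive update. Then add a loop at $v$ labelled $\mathbb Q$. Such a walk stays in the region $R_v$, which must be open.

Every place has an ordinary loop labelled $(-\infty,0]$, which we call its *idle loop*. With $L=2|V|$, define
$$U^+_{s,t}=E^L_{s,t}\cap\{(x,y):x<y\}.$$

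**Lemma 8.**

(a) Suppose a run of the COCA goes from value $x$ at place $s$ to value $y>x$ at place $t$, and its regions never decrease. Then $(x,y)\in U^+_{s,t}$.

(b) $U^+_{s,t}\subseteq\mathrm{Reach}_{s,t}$.

*Proof.* (a) The run is also a run of $\mathcal U$ along ordinary edges. Consider the segment between the first and last visits to its first place. If the value does not increase over this segment, replace the segment by the idle loop. Otherwise the segment contains a positive update, and we replace it by the pump loop.

Keep the next step, and repeat on the rest of the run. No place is processed twice, so the result has fewer than $2|V|$ steps. Pad it to length $L$ with idle loops.

(b) We first eliminate pump loops. Suppose $v$ lies on a closed walk of $r$ ordinary edges, with a distinguished edge that comes from an update $z>0$. Let $e,e'\in R_v$ satisfy $e'-e<z$. Starting from $e$, change the value by $e'-e+(r-1)\delta$ on the distinguished edge and by $-\delta$ on each other edge. Every label contains all negative numbers, and $R_v$ is open. So for small $\delta>0$ this is a run of $\mathcal U$ from $e$ to $e'$. Repeating it connects any two values of $R_v$.

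Hence any $(x,y)\in U^+_{s,t}$ is witnessed by a run $x=x_0,\dots,x_\ell=y$ of $\mathcal U$ along ordinary edges. Let $R_0\le\dots\le R_\ell$ be its regions and $z_1,\dots,z_\ell$ the underlying updates. Put $D_i=D(z_i)$, $J_0=\{x\}$, $J_\ell=\{y\}$, and $J_i=R_i$ for $0<i<\ell$. We check the hypothesis of Lemma 4 for $i<j$.

If $R_i=R_j$ is a singleton, then $z_{i+1}=\dots=z_j=0$, and $J_j-J_i=D_{i,j}=\{0\}$.

Otherwise $J_j-J_i$ contains a positive number. This is clear if $R_i<R_j$ or $(i,j)=(0,\ell)$. In the remaining case, one of $J_i,J_j$ is an open interval containing the other.

Since $0$ is in the closure of $D_{i,j}$, some element of $J_j-J_i$ is therefore greater than some element of $D_{i,j}$. On the other hand, the run of $\mathcal U$ shows that $x_j-x_i\in J_j-J_i$ is at most some element of $D_{i,j}$. Neither interval lies entirely below the other, so they meet.

Lemma 4 now gives a run of the COCA from $x$ to $y$. It respects the guards because $J_i\subseteq R_i$. ∎

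Define $U^-_{s,t}$ by the mirror construction: negate all numbers, construct $U^+$, and negate back. It is contained in $\mathrm{Reach}_{s,t}$, and it covers all runs with $y<x$ whose regions never increase.

Let $U^0_{s,t}=\{(x,x):x\in R_s\}$ if zero updates lead from $s$ to $t$ through places that all have region $R_s$. Otherwise let $U^0_{s,t}=\emptyset$.

### 4.2 Joining rising and falling runs

The *turn graph* $H$ has nodes $(v,\sigma)$ with $v\in V$ and $\sigma\in\{+,-\}$. It has an edge $(v,\sigma)\to(w,-\sigma)$ whenever $R_v\ne R_w$ and $U^\sigma_{v,w}\ne\emptyset$.

**Proposition 9.** $\mathrm{Reach}_{s,t}$ is the union of the following relations:

1. $U^0_{s,t}$, $U^+_{s,t}$ and $U^-_{s,t}$;
2. $U^\sigma_{s,v};U^{-\sigma}_{v,t}$, for all $v\in V$ and $\sigma\in\{+,-\}$;
3. $\operatorname{dom}U^\sigma_{s,v}\times\operatorname{ran}U^\rho_{w,t}$, whenever $H$ has a walk
$$(s,\sigma)\to(v,-\sigma)\to^*(w,\rho)\to(t,-\rho),$$
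where the middle part may be empty.

*Proof.* Relations of types 1 and 2 lie in $\mathrm{Reach}_{s,t}$ by Lemma 8(b).

Let $(x,y)$ belong to a relation of type 3. Then there are places $s=v_0,\dots,v_r=t$, alternating signs $\sigma_i$, and pairs $(x_i,y_i)\in U^{\sigma_i}_{v_{i-1},v_i}$, with $x_1=x$ and $y_r=y$. Consecutive places have different regions. The values $y_i$ and $x_{i+1}$ both lie in $R_{v_i}$, but they may differ.

Between different regions, the condition $x<y$ in the definition of $U^+$ is automatic. So by (1), in a pair from $U^+$ we may raise the first value and lower the second, within their regions. In a pair from $U^-$ we may lower the first and raise the second.

For each $1\le i<r$, replace both $y_i$ and $x_{i+1}$ by their minimum if $\sigma_i=+$, and by their maximum if $\sigma_i=-$. All pairs remain in their relations, and consecutive pairs now match. Lemma 8(b) gives $(x,y)\in\mathrm{Reach}_{s,t}$.

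Conversely, take a run from $x$ at $s$ to $y$ at $t$. Suppose first that it stays in one region. If $x\neq y$, or if its value is constant, type 1 covers it. Otherwise $x=y$ and the run visits another value. Cutting it there gives type 2.

Now suppose that it changes region. Cut it just before each change of region whose direction is opposite to that of the previous change. Each piece has a monotone, nonconstant sequence of regions, and the directions alternate. By Lemma 8(a) and its mirror image, the pieces give a walk in $H$. One piece gives type 1, and more than one gives type 3. ∎

## 5. Proofs of Theorems 1 and 2

**Proposition 10.** For automata with at most $n$ states and transitions, there is a logspace-uniform comparison circuit of size $n^{O(1)}$ and depth $O(\log n)$ that computes the reachability relations as lists of zones and decides $p(a)\to^*q(b)$. Its numerical inputs are the updates, the guard endpoints, $a$ and $b$. The graph and the endpoint types are Boolean inputs.

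*Proof.* Let $C$ consist of $0$ and the finite guard endpoints. Every region is $(-\infty,\min C)$, a singleton $\{c\}$, or the gap immediately above some $c\in C$. So computing the regions, places and ordinary edges is shallow. We reserve a slot for each candidate, and use flags to disable duplicate and invalid ones.

The pump loops and the relations $U^0$ need only transitive closures of graphs, which take depth $O(\log n)$ by Boolean matrix squaring. Proposition 7 computes $U^+$ and $U^-$. Emptiness tests give $H$, and we take its transitive closure.

Proposition 9 and Lemma 5 then give every $\mathrm{Reach}_{s,t}$ in constant further depth. Finally, take the union over the places of $p$ and $q$, and test membership of $(a,b)$. ∎

**Proof of Theorem 1.** Multiply all input numbers by the product of their denominators. This only rescales the reachability relation, and it can be done in logarithmic space because iterated multiplication can [9].

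The circuit of Proposition 10 now works on integers. Each level at most doubles the largest absolute value, so all numbers have polynomially many bits. Addition, subtraction, comparison and selection of binary integers are in AC⁰. Replacing each gate by its Boolean implementation gives an AC¹ circuit. Output endpoints are written over the common denominator. ∎

**Proof of Theorem 2.** NL-hardness is inherited from graph reachability.

For membership, reject if $a\notin\tau(p)$ or $b\notin\tau(q)$. Otherwise let $C$ consist of $a$, $b$ and the finite guard endpoints, and put $s=(p,\{a\})$ and $t=(q,\{b\})$. A nonempty relation $U^\pm$ that starts or ends in a singleton region must change region. Proposition 9 therefore says that $p(a)\to^*q(b)$ if and only if $U^0_{s,t}\neq\emptyset$, or $H$ has a nonempty walk from some $(s,\pm)$ to some $(t,\pm)$.

Places are stored as pointers into the input, and testing $U^0_{s,t}\neq\emptyset$ is graph reachability. It remains to verify an edge of $H$ in NL. By symmetry, it suffices to verify $E^L_{v,w}\ne\emptyset$ in $\mathcal U$.

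Guess a walk $v=v_0,\dots,v_L=w$ edge by edge, with labels $G_1,\dots,G_L$. Justify each pump loop by guessing its closed walk. The sets of attainable values are
$$Y_0=R_v,\qquad Y_i=R_{v_i}\cap(Y_{i-1}+G_i).$$
Reject if one of them is empty. A nonempty $Y_i$ is downward closed in its region, so it is determined by its supremum and one flag. By induction, the supremum is either $+\infty$ or $c+d$, with $c\in C$ and $d$ an integer satisfying $0\le d\le i\cdot\max|z|$.

Since updates are unary, $d$ and a pointer to $c$ take logarithmic space. Comparing $c+d$ with another element of $C$ also takes logarithmic space. ∎

## 6. Parameters: the upper bound

**Proof of Theorem 3(1).** Run the circuit of Proposition 10 with symbolic parameters. It has $S=N^{O(1)}$ gates and $O(\log N)$ levels.

We process it level by level and maintain a partition of $\mathbb Q^k$ into convex *cells*. On each cell, every Boolean wire processed so far is constant, and every numerical wire is an affine function of the parameters. The coefficients have polynomial bit length, since each wire is an integer combination of the inputs with coefficients of magnitude $2^{O(\log N)}$.

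At the next level, only comparison gates can force a cell to split. Their outcomes are determined by the signs of at most $S$ affine functions. By the standard bound on the faces of a hyperplane arrangement, at most
$$\sum_{i\le k}2^i\binom Si\le(2S+1)^k$$
sign patterns occur. We enumerate them in time $N^{O(k)}$ by adding one function at a time and discarding empty cells by linear programming.

After the last level there are $N^{O(k\log N)}$ cells. Each is defined by at most $S$ linear equations and strict inequalities. The good valuations form the union of the cells with output *true*.

To decide the integer problem, test each such cell for an integer point. Clear denominators, replace each $f>0$ by $f\ge1$, and apply Kannan's algorithm [10]. This takes time $k^{O(k)}N^{O(1)}\le N^{O(k)}$ per cell. ∎

*Remark.* Each cell has a description of polynomial size. If it contains a rational or an integer point, it contains such a point of polynomial bit length [11]. Guessing this point and applying Theorem 1 puts both problems in NP for unrestricted $k$. This recovers the upper bound of [2]. It also covers integer valuations, whose decidability was asked in [1]; I claim no priority for that consequence.

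## 7. Parameters: the lower bounds

We show that an automaton of size $2^{O(m)}$ can read $m^2$ bits from three parameters.

### 7.1 Digits

Fix $m\ge1$. Put $W=2^m$ and $\beta_i=10\,(10W)^{m-i}$ for $1\le i\le m$. A *digit* is an element of $\{0,\dots,W-1\}$.

A digit sequence $(d_1,\dots,d_i)$ is a *prefix* of $\lambda\in\mathbb Q$ if the remainders
$$r_0=\lambda,\qquad r_j=r_{j-1}-d_j\beta_j$$
satisfy $|r_j|\le\beta_j/5$ for $1\le j\le i$.

A number has at most one prefix of each length, since changing $d_j$ changes $r_j$ by at least $\beta_j$. Every sequence $(d_1,\dots,d_m)$ is a prefix of the integer $\lambda=\sum_jd_j\beta_j$. Indeed, for $j\ge1$ this integer has
$$0\le r_j\le\frac{(W-1)\beta_j}{10W-1}\le\frac{\beta_j}{10}.$$
It also satisfies $0\le\lambda<W\beta_1$.

### 7.2 Programs that read digits

We first use nondeterministic programs with one exact, unscaled counter. Their instructions add an integer, add $\pm\lambda$, or test a lower bound. A failed test aborts the execution.

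For $\sigma\in\{+1,-1\}$, let $P_0^\sigma$ be "add $\sigma\lambda$". For $1\le i\le m$, let $P_i^\sigma$ be:

1. Run $P_{i-1}^{-\sigma}$.
2. Choose a digit $d$. Add $\sigma d\beta_i$, test that the counter is at least $-\beta_i/2$, and add $-2\sigma d\beta_i$.
3. Run $P_{i-1}^{\sigma}$.
4. Run $P_{i-1}^{\sigma}$ again.

Written out in full, $P_i^\sigma$ has $O(3^iW)$ instructions.

**Lemma 11.** Suppose $\lambda$ has a prefix $(d_1,\dots,d_i)$. Let $e\in\mathbb Q$, with $|e|\le\beta_i/5$ if $i\ge1$. Then $P_i^\sigma$ has a successful execution on input $e$, and its largest output is $e+\sigma r_i$.

*Proof.* The case $i=0$ is immediate. Let $i\ge1$. All tests are lower bounds, so an execution that succeeds from one value also succeeds from a larger value, with a larger output. We may therefore maximise the four stages one after another.

By induction, the best value after stage 1 is $e_1=e-\sigma r_{i-1}$. In stage 2 the tested value is
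$$e-\sigma r_i+\sigma(d-d_i)\beta_i.$$
Since $|e-\sigma r_i|\le2\beta_i/5$, the test succeeds exactly when $\sigma(d-d_i)\ge0$. The output of stage 2 is $e_1-\sigma d\beta_i$. Among successful choices, it is largest for $d=d_i$.

Using induction twice more, the best values after stages 2, 3 and 4 are
$$e_2=e-\sigma r_{i-1}-\sigma d_i\beta_i,\qquad e_3=e-\sigma d_i\beta_i,\qquad e_4=e+\sigma r_i.$$
We applied the induction hypothesis to the inputs $e$, $e_2$ and $e_3$. Their absolute values are at most $|e|+|r_i|+2d_i\beta_i\le2W\beta_i$. For $i\ge2$ this bound equals $\beta_{i-1}/5$, as required. For $i=1$ no bound is needed. ∎

Let $T^\sigma_{i,d}$ be the following program on input $0$: run $P^\sigma_{i-1}$, add $-\sigma d\beta_i$, and test that the counter is at least $-\beta_i/5$.

Suppose $\lambda$ has a prefix of length $i-1$. By Lemma 11, $T^\sigma_{i,d}$ can succeed exactly when $\sigma(r_{i-1}-d\beta_i)\ge-\beta_i/5$. Hence

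$$T^+_{i,d}\text{ and }T^-_{i,d}\text{ can both succeed}\iff\text{appending }d\text{ gives a prefix of length }i.\tag{3}$$

### 7.3 Simulation by a parametric COCA

A *block* is an automaton with an entry state and an exit state. It is *passable* under a valuation if it has some run from entry to exit.

**Conjunction and disjunction.** A *connector* is a state with guard $\mathbb Q$ and loops $+1$ and $-1$. At a connector, any value can be changed into any other. We place blocks between connectors, attached by zero updates. Series composition then expresses the conjunction of passability conditions, and parallel composition expresses their disjunction.

**Calibration.** Put $M=2W\beta_1$ and take parameters $\xi,\eta,\zeta$. Consider the following five blocks, in which each state is shown by its guard:
$$\{0\}\xrightarrow{\xi}\{1\},\qquad \{0\}\xrightarrow{\eta}\{1\},\qquad \{0\}\xrightarrow{\xi}\mathbb Q\xrightarrow{\eta}\{2M\},$$
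$$\{\eta\}\xrightarrow{\zeta}\{0\},\qquad \{\zeta\}\xrightarrow{2M}\{\xi\}.$$
Their conjunction says that
$$\xi\ge1,\quad\eta\ge1,\quad\xi+\eta\ge2M,\quad\zeta\le-\eta,\quad0<\xi-\zeta\le2M.$$
This is equivalent to $\xi,\eta\ge1$, $\xi+\eta=2M$ and $\zeta=-\eta$. Call such a triple *calibrated*. Then $\xi=M+\lambda$ and $\eta=M-\lambda$ for a unique $\lambda$. Every integer $0\le\lambda<W\beta_1$ arises from an integer calibrated triple.

**Programs.** In $T^\sigma_{i,d}$, all paths to a given program point contain the same number of additions. Call this number the *depth* of the point. Turn the program into a block as follows.

- Adding a constant $c$ becomes a transition with update $M+c$.
- Adding $\lambda$ or $-\lambda$ becomes a transition with update $\xi$ or $\eta$, respectively.
- A test "at least $g$" at depth $j$ becomes the guard $[jM+g,\infty)$.
- The entry has guard $\{0\}$, and all remaining states have guard $\mathbb Q$.

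Every added constant satisfies $|c|<M$. So for a calibrated triple, all updates are positive. All guards after the entry are lower bounds. A path can therefore be traversed if and only if it can be traversed with every update taken in full. In that case the counter at depth $j$ equals $jM$ plus the value of the program's counter. Thus the block is passable exactly when the program can succeed.

Let $T_{i,d}$ be the conjunction of the blocks for $T^+_{i,d}$ and $T^-_{i,d}$. Define the block
$$\mathrm{Valid}=\mathrm{Calibration}\ \wedge\ \bigwedge_{i=1}^m\ \bigvee_{d=0}^{W-1}T_{i,d}.$$
By (3) and induction on $i$, it is passable exactly when the triple is calibrated and $\lambda$ has a prefix $(d_1,\dots,d_m)$. In that case, $T_{i,d}$ is passable exactly when $d=d_i$.

### 7.4 Proof of Theorem 3(2) and 3(3)

Fix $k\ge3$ and put $\kappa=\lfloor k/3\rfloor$, so that $k\le5\kappa$. Take the conjunction of $\kappa$ copies of Valid on disjoint triples of parameters. The source and target configurations have value $0$ at the first and last connector. Logarithms are to base 2.

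**Part (2).** All constants have $O(m^2)$ bits. So for large $m$ the instance has size $N\le2^{cm}$, where $c$ is an absolute constant.

Every good valuation determines $\kappa m$ digits, and all $2^{\kappa m^2}$ choices of digits occur. The numbers $\lambda$ with a given prefix of length $m$ form a closed interval, and these finitely many intervals are pairwise disjoint. The digits are therefore constant on any convex set of good valuations. Hence at least
$$2^{\kappa m^2}\ge N^{k\log N/(5c^2)}$$
convex sets are needed.

**Part (3).** Let $\varphi$ be a 3-CNF formula with $n$ variables and $O(n^3)$ distinct clauses. Choose $m=\lceil\sqrt{n/\kappa}\,\rceil$. The $\kappa m$ digits have $\kappa m^2\ge n$ bits in total. Assign a different bit to each variable.

A literal says that a certain bit of some digit $d_i$, of some triple, has a certain value. Express it as the disjunction of that triple's blocks $T_{i,d}$ over all digits $d$ with this bit value. Combine these blocks according to $\varphi$, and take the conjunction with the $\kappa$ copies of Valid.

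A good rational valuation yields a satisfying assignment. Conversely, a satisfying assignment yields a good integer valuation. So the reduction is correct for both problems.

The instance is built in time $2^{o(n)}$, and its size satisfies $\log N\le c'm+O(\log n)$ for an absolute constant $c'$. Therefore
$$N^{\varepsilon k\log N}=2^{\varepsilon k\log^2N}\le2^{5\varepsilon c'^2n+o(n)}.$$
Let $\delta$ be the constant in ETH. For $\varepsilon=\delta/(6c'^2)$, an algorithm with this running time would contradict ETH. ∎

## 8. What remains open

For binary updates, a gap remains between NL-hardness and AC¹. An NL upper bound would also put the shortest-path problem with binary weights in NL, which to my knowledge is open.

To see this, take a digraph on $n$ vertices with nonnegative weights and a threshold $K\ge0$. Add loops of weight zero and unfold the graph into $n$ layers of edges. Choose $M$ larger than $K$ and all weights, and replace each weight $w$ by the update $M-w$. With no guards, a path of total weight $w$ leads from $0$ to exactly the values in $(0,nM-w]$. So the value $nM-K$ is reachable at the target if and only if some path has weight at most $K$.

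Theorem 3 also leaves open whether the parametric problem is in P for one or two parameters.
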